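\documentclass[10pt]{amsart}
\usepackage{amssymb,eucal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\OST}{\mathbf{OST}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The Free Fa\`a di Bruno Antipode]{The Antipode of the Free Fa\`a di Bruno Algebra\\ by Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anshelevich, Effros, and Popa expressed the antipode of the Hopf algebra of $N$-colored interval partitions as a sum over reduced planar trees, with the factors taken in \emph{depth first} order, and also as a sum over certain layered trees, with the factors taken in \emph{breadth first} order. We obtain both formulae from one observation: the matrix of the coproduct is a product $(I+A_1)\cdots(I+A_n)$, where $A_k$ merges a block beginning at position $k$. Inverting the factors in reverse order produces each tree exactly once, with its sign and its ordering.
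\end{abstract}

\maketitle

\section{Introduction}

The inversion of a power series under substitution is governed by the antipode of a Fa\`a di Bruno Hopf algebra. The general formula for the antipode of an incidence algebra is an alternating sum over chains, and it is highly redundant. For commuting coefficients, Haiman and Schmitt \cite{HS} reduced it to a sum over trees without unary vertices, an analogue of Zimmermann's forest formula in renormalization theory. Forest formulae for many other Hopf algebras may be found in \cite{CV,E,ML,MP}.

Brouder, Frabetti, and Krattenthaler \cite{BFK} introduced the corresponding Hopf algebra for non-commuting coefficients. Here one must also say in which order the vertices of a tree are multiplied. The main theorem of Anshelevich, Effros, and Popa \cite[Corollary 7.3]{AEP} is that the reduced tree formula holds in any number of variables if a depth first ordering is used. They gave two proofs. The first verifies a formula for the inverse of the antipode by induction, and transports it by a reflection. The second starts from the sum over chains, cancels terms by expanding and contracting layered trees, and then constructs a bijection between the survivors and the reduced trees \cite[\S\S8--9]{AEP}. For one variable, Novelli and Thibon \cite[\S6]{NT} obtained the reduced trees by iterating a functional equation. Like the first proof in \cite{AEP}, this is a recursion at the root. Such a recursion is short once the antipode is known to reverse products, but it does not give the layered formula or account for the cancellations.

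In this paper we compute the antipode directly. If the blocks of an interval partition are collapsed one at a time from left to right, then the $k$-th block begins at position $k$ when its turn comes. The matrix $M$ of the coproduct therefore factors, and can be inverted at sight:
\[
M=(I+A_1)\cdots(I+A_n),\qquad
M^{-1}=\sum_{r\geq0}\ \sum_{k_1\geq\cdots\geq k_r}(-1)^rA_{k_1}\cdots A_{k_r}.
\]
To collapse blocks at weakly decreasing positions is to build a reduced tree in depth first order, and this proves the theorem. The argument uses only one of the defining identities of the antipode, evaluated on generators. It requires neither the anti-multiplicativity nor the invertibility of the antipode, there is no formula to be guessed and checked by induction, and no terms have to be cancelled.

We fix the notation in \S2. The proof consists of the two lemmas of \S3 and the inversion in Theorem \ref{main}, and the formulae for the two Lagrange antipodes follow as a corollary. In \S5 we observe that the same expansion is, term by term, the breadth first formula of \cite{AEP}, so that the expansions and contractions of layered trees are not needed either.

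Several ingredients are familiar. The antipode is treated as the inverse of a triangular coproduct matrix by Ebrahimi-Fard and Guo \cite{EG}, and by means of quasideterminants in \cite{ELM}. The passage from strictly increasing to weakly decreasing indices is the usual relation between elementary and complete non-commutative symmetric functions \cite{G}. For one variable and commuting coefficients, Lemma \ref{factor} amounts to the factorization of a Riordan array into shifted Toeplitz matrices (see \cite{MMW}). Lemma \ref{paths} is a form of the classical correspondence between parse trees and leftmost derivations \cite{HU}, which for binary trees also gives the normal form in Thompson's monoid (see \cite{DT}). Our contribution is to factor the non-commutative coproduct in this way and to deduce the tree formulae from the factorization.

\section{Colored trees and the interval partition Hopf algebra}

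We fix a set of colors $\langle N\rangle=\{1,\ldots,N\}$, and write $v=v(1)\cdots v(q)$ for a word of length $|v|=q$ in these colors. A color is regarded as a word of length one. Let $\cH$ be the free unital complex algebra on the symbols $Y_u^i$, where $i\in\langle N\rangle$ and $|u|\geq2$. For colors $i,j$ we put $Y_j^i=\delta_{i,j}1$. Given non-empty words $u$ and $v$ with $|v|=q$, let
\begin{equation}\label{M}
M(u,v)=\sum_{u=u_1\cdots u_q}Y_{u_1}^{v(1)}\cdots Y_{u_q}^{v(q)},
\end{equation}
the sum being over the splittings of $u$ into $q$ non-empty consecutive \emph{blocks}. The coproduct and counit are the homomorphisms determined by
\[
\Delta(Y_u^i)=\sum_vM(u,v)\otimes Y_v^i,\qquad \varepsilon(Y_u^i)=\delta_{u,i}.
\]
This is the \emph{interval partition Hopf algebra} of \cite[\S6]{AEP}, and its co-opposite is the \emph{left Lagrange algebra} $\cL$. Both are connected graded bialgebras, with $\deg Y_u^i=|u|-1$, and as such they have antipodes $S_\cH$ and $S_\cL$. The defining identity $m(\mathrm{id}\otimes S_\cH)\Delta(a)=\varepsilon(a)1$, where $m$ is the product, reads for $a=Y_u^i$
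\begin{equation}\label{system}
\sum_vM(u,v)\,S_\cH(Y_v^i)=\delta_{u,i}1\qquad(|u|\geq1).
\end{equation}

Our trees are finite, rooted and planar, with the root at the top, and each vertex has a color. A tree is \emph{reduced} if every non-leaf vertex has at least two children. We let $\RT_u^i$ be the set of reduced trees whose root has color $i$ and whose leaves spell $u$ from left to right, and $\mathbf v(T)$ the number of non-leaf vertices of $T$. If a non-leaf vertex $x$ has color $j$ and its children spell $b$, we put $Y(x)=Y_b^j$.

Given two distinct vertices, either one is a descendant of the other, or one lies to the left of the other, as seen from their nearest common ancestor. We write $x\prec y$ if $x$ is a descendant of $y$ or lies to the right of $y$. This is the \emph{ascending right depth first ordering}. It is the total order that lists the subtrees of the root from right to left, each in the same manner, and then the root. If $x_1\prec\cdots\prec x_r$ are the non-leaf vertices of a reduced tree $T$, we define
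\[
\Lambda(T)=Y(x_1)\cdots Y(x_r).
\]

\section{Merges and the factorization of the coproduct}

A \emph{merge at position $k$} is a replacement of words
\[
abc\longrightarrow ajc,\qquad |a|=k-1,\quad |b|\geq2,\quad j\in\langle N\rangle,
\]
where $a$ and $c$ may be empty. Its \emph{weight} is $Y_b^j$. Thus $k$ is both the position at which the old block begins and the position of the new letter. A \emph{path} is a sequence of merges $w_0\to w_1\to\cdots\to w_r$ with $r\geq0$. Its weight is the product of the weights of the merges, in the order in which they are performed.

We fix $n$, and work in the ring of matrices over $\cH$ indexed by the non-empty words of length at most $n$. One such matrix is $M$. We let $A_k(u,v)$ be the weight of the merge $u\to v$ at position $k$ if there is one (it is then unique), and $0$ otherwise. The $(u,v)$ entry of $A_{k_1}\cdots A_{k_r}$ is then the total weight of the paths from $u$ to $v$ with successive positions $k_1,\ldots,k_r$. Since a merge shortens a word, $A_k^n=0$.

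\begin{lemma}\label{factor}
We have $M=(I+A_1)(I+A_2)\cdots(I+A_n)$.
\end{lemma}

\begin{proof}
The $(u,v)$ entry of the product is the total weight of the paths from $u$ to $v$ with strictly increasing positions. The non-zero terms of \eqref{M} are given by the splittings $u=u_1\cdots u_q$ in which each one-letter block $u_k$ equals $v(k)$. Given such a splitting, replace $u_k$ by $v(k)$ for $k=1,\ldots,q$ in turn. Just before the $k$-th step the word is
\[
v(1)\cdots v(k-1)\,u_k\cdots u_q,
\]
so this step either does nothing, in which case $Y_{u_k}^{v(k)}=1$, or is a merge at position $k$ of weight $Y_{u_k}^{v(k)}$. We obtain a path with strictly increasing positions and the required weight. Conversely, in such a path each merge takes place to the right of all the letters created earlier. The merged blocks are therefore disjoint intervals of $u$, and together with the untouched letters they form the unique splitting that gives the path.
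\end{proof}

We call a path \emph{descending} if its positions satisfy $k_1\geq\cdots\geq k_r$.

\begin{lemma}\label{paths}
The descending paths from $u$ to a color $i$ are in bijection with the trees $T\in\RT_u^i$. The path corresponding to $T$ has $\mathbf v(T)$ merges and weight $\Lambda(T)$.
\end{lemma}

\begin{proof}
Any path $u=w_0\to\cdots\to w_r=i$ builds a tree $T\in\RT_u^i$. The letters of $u$ are the leaves, and the letter created by the $t$-th merge is a vertex $x_t$ whose children are the letters it replaces. The weight of the path is $Y(x_1)\cdots Y(x_r)$. Conversely, take $T\in\RT_u^i$ and any listing $x_1,\ldots,x_r$ of its non-leaf vertices in which descendants precede ancestors. These come from exactly one path: $w_t$ is spelled by the leaves of the tree $T_t$ that remains when the children of $x_1,\ldots,x_t$ are deleted.

For $1\leq t<r$, the vertex $x_t$ is the $k_t$-th leaf of $T_t$, and the children of $x_{t+1}$ are consecutive leaves of $T_t$ beginning with the $k_{t+1}$-th. Hence $k_t\geq k_{t+1}$ if and only if $x_t$ is a child of $x_{t+1}$ or lies to its right, that is, if and only if $x_t\prec x_{t+1}$. So each $T$ arises from exactly one descending path, namely the one given by the listing $x_1\prec\cdots\prec x_r$.
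\end{proof}

\section{The depth first formulae for the antipodes}

\begin{theorem}[{\cite[Corollary 7.3]{AEP}}]\label{main}
For every color $i$ and every word $u$ with $|u|\geq2$,
\[
S_\cH(Y_u^i)=\sum_{T\in\RT_u^i}(-1)^{\mathbf v(T)}\Lambda(T).
\]
\end{theorem}

\begin{proof}
Take $n\geq|u|$. Each $I+A_k$ is inverted by the finite geometric series $\sum_{p\geq0}(-A_k)^p$, so Lemma \ref{factor} gives
\begin{equation}\label{inverse}
M^{-1}=(I+A_n)^{-1}\cdots(I+A_1)^{-1}
=\sum_{r\geq0}\ \sum_{k_1\geq\cdots\geq k_r}(-1)^rA_{k_1}\cdots A_{k_r}.
\end{equation}
By \eqref{system}, $S_\cH(Y_u^i)$ is the $(u,i)$ entry of $M^{-1}$. It is thus the sum of the weights of the descending paths from $u$ to $i$, a path with $r$ merges having the sign $(-1)^r$. Now apply Lemma \ref{paths}.
\end{proof}

The companion formulae follow by symmetry. Let $u^*$ be the word $u$ read backwards, and $T^*$ the mirror image of $T$. Let $\mathbf s$ and $\mathbf t$ be the involutory anti-automorphisms of the algebra $\cH$ with $\mathbf s(Y_u^i)=Y_{u^*}^i$ and $\mathbf t(Y_u^i)=Y_u^i$. The \emph{right Lagrange algebra} $\cR$ is obtained by transporting the Hopf structure of $\cH$ along $\mathbf t$, so its antipode is $S_\cR=\mathbf tS_\cH\mathbf t$. We write $\Lambda_\cL(T)$ (respectively, $\Lambda_\cR(T)$) for the product of the $Y(x)$ in the depth first order that begins at the root and visits subtrees from right to left (respectively, from left to right). From the definitions,
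\[
\Lambda_\cL(T)=\mathbf s\Lambda(T^*),\qquad \Lambda_\cR(T)=\mathbf t\Lambda(T).
\]

\begin{corollary}[{\cite[Theorem 7.2 and Corollary 7.4]{AEP}}]\label{lagrange}
We have
\[
S_\cL(Y_u^i)=\sum_{T\in\RT_u^i}(-1)^{\mathbf v(T)}\Lambda_\cL(T),\qquad
S_\cR(Y_u^i)=\sum_{T\in\RT_u^i}(-1)^{\mathbf v(T)}\Lambda_\cR(T).
\]
\end{corollary}

\begin{proof}
For the second formula, apply $\mathbf t$ to Theorem \ref{main}. For the first, apply $\mathbf s$ to the defining identity $\sum_vS_\cL(Y_v^i)M(u,v)=\delta_{u,i}1$. Since $\mathbf sM(u,v)=M(u^*,v^*)$ by \eqref{M}, the elements $\mathbf sS_\cL(Y_{v^*}^i)$ satisfy the same system \eqref{system} as the $S_\cH(Y_v^i)$. As $M$ is invertible, $S_\cL(Y_u^i)=\mathbf sS_\cH(Y_{u^*}^i)$. The formula follows from Theorem \ref{main}, because $T\mapsto T^*$ is a bijection of $\RT_u^i$ onto $\RT_{u^*}^i$.
\end{proof}

\section{The breadth first formula and the cancellations}

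We recall the layered trees of \cite[\S8]{AEP}. A vertex is \emph{unary} if it has one child, in which case it is required to have the color of that child. It is \emph{non-degenerate} if it has more than one child. In a \emph{simple layered tree} $E$, all the leaves are on the lowest level, and every other level contains exactly one non-degenerate vertex. If these vertices are $x_1,\ldots,x_r$ from the bottom up, which is their breadth first order, we put $\ell(E)=r$ and $\Omega(E)=Y(x_1)\cdots Y(x_r)$.

For such a tree, the condition that $E$ be \emph{order contractible} at $x_t$ says that $t<r$, that the parent of $x_t$ is unary, and that $x_{t+1}$ is not to the left of this parent. We let $\OST_u^i$ be the set of simple layered trees with root color $i$ and leaf word $u$ that are not order contractible at any $x_t$.

\begin{corollary}[{\cite[Theorem 8.2]{AEP}}]\label{breadth}
We have
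\[
S_\cH(Y_u^i)=\sum_{E\in\OST_u^i}(-1)^{\ell(E)}\Omega(E).
\]
\end{corollary}

\begin{proof}
Read level by level from the bottom, a simple layered tree is the same thing as a path from $u$ to $i$. The path has $\ell(E)$ merges and weight $\Omega(E)$, and $k_t$ is the position of $x_t$ on its level. The tree is order contractible at $x_t$ exactly when $x_t$ is to the left of all the children of $x_{t+1}$, that is, when $k_t<k_{t+1}$. Thus $\OST_u^i$ is the set of descending paths, and the sum is the $(u,i)$ entry of \eqref{inverse}.
\end{proof}

With this identification, Lemma \ref{paths} is the bijection $\OST_u^i\to\RT_u^i$ of \cite[Theorem 9.1]{AEP}, which suppresses the unary vertices. The relation $S_\cL(Y_u^i)=\mathbf sS_\cH(Y_{u^*}^i)$ gives a layered formula for $S_\cL$ as well.

The factorization also shows what became of the cancellations. The sum over chains is the expansion $M^{-1}=\sum_p(-1)^p(M-I)^p$. By Lemma \ref{factor}, a product $A_{k_1}\cdots A_{k_r}$ occurs in it once for each way of cutting $k_1,\ldots,k_r$ into strictly increasing runs. A cut is forced where $k_t\geq k_{t+1}$, and is optional at each of the $d$ places where $k_t<k_{t+1}$. The signs therefore add up to $(-1)^r(1-1)^d$, which is the binomial sum found in \cite[\S8]{AEP}. When the factors are inverted separately, the terms with $d>0$ never appear.

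For example, let $u=1234$. The descending paths give the following terms of $S_\cH(Y_{1234}^i)$, where the colors $j$ and $l$ are summed over.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l@{\qquad}c|l}
\text{positions}&\text{terms}&\text{positions}&\text{terms}\\ \hline
1&-Y_{1234}^i&1,1,1&-Y_{12}^jY_{j3}^lY_{l4}^i\\
1,1&Y_{12}^jY_{j34}^i+Y_{123}^jY_{j4}^i&2,1,1&-Y_{23}^jY_{1j}^lY_{l4}^i\\
2,1&Y_{23}^jY_{1j4}^i+Y_{234}^jY_{1j}^i&2,2,1&-Y_{23}^jY_{j4}^lY_{1l}^i\\
3,1&Y_{34}^jY_{12j}^i&3,1,1&-Y_{34}^jY_{12}^lY_{lj}^i\\
&&3,2,1&-Y_{34}^jY_{2j}^lY_{1l}^i
\end{array}
\]
These correspond to the eleven reduced planar trees with four leaves. The only other possible sequence of positions is $1,2,1$, with weight $Y_{12}^jY_{34}^lY_{jl}^i$. It accounts for the pair of terms that cancel in the calculation of \cite[\S10]{AEP}.

\begin{thebibliography}{99}

\bibitem{AEP} M. Anshelevich, E. G. Effros, and M. Popa, \emph{Zimmermann type cancellation in the free Fa\`a di Bruno algebra}, J. Funct. Anal. \textbf{237} (2006), 76--104. Statement numbers refer to the version of April 2005, arXiv:math/0504436.

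\bibitem{BFK} C. Brouder, A. Frabetti, and C. Krattenthaler, \emph{Non-commutative Hopf algebra of formal diffeomorphisms}, Adv. Math. \textbf{200} (2006), 479--524.

\bibitem{CV} A. Celestino and Y. Vargas, \emph{Schr\"oder trees, antipode formulas and non-commutative probability}, arXiv:2311.07824.

\bibitem{DT} P. Dehornoy and E. Tesson, \emph{Garside combinatorics for Thompson's monoid $F^+$ and a hybrid with the braid monoid $B_\infty^+$}, Algebr. Comb. \textbf{2} (2019), 683--709.

\bibitem{EG} K. Ebrahimi-Fard and L. Guo, \emph{Matrix representation of renormalization in perturbative quantum field theory}, arXiv:hep-th/0508155.

\bibitem{ELM} K. Ebrahimi-Fard, A. Lundervold, and D. Manchon, \emph{Noncommutative Bell polynomials, quasideterminants and incidence Hopf algebras}, arXiv:1402.4761.

\bibitem{E} H. Einziger, \emph{A forest formula for the antipode in incidence Hopf algebras}, arXiv:0911.2168.

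\bibitem{G} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh, and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. \textbf{112} (1995), 218--348.

\bibitem{HS} M. Haiman and W. Schmitt, \emph{Incidence algebra antipodes and Lagrange inversion in one and several variables}, J. Combin. Theory Ser. A \textbf{50} (1989), 172--185.

\bibitem{HU} J. E. Hopcroft and J. D. Ullman, \emph{Introduction to Automata Theory, Languages, and Computation}, Addison-Wesley, 1979.

\bibitem{MMW} J. Mao, L. Mu, and Y. Wang, \emph{Yet another criterion for the total positivity of Riordan arrays}, Linear Algebra Appl. \textbf{634} (2022), 106--111.

\bibitem{ML} M. A. M\'endez and J. C. Liendo, \emph{An antipode formula for the natural Hopf algebra of a set operad}, arXiv:1302.0564.

\bibitem{MP} F. Menous and F. Patras, \emph{Right-handed Hopf algebras and the preLie forest formula}, Ann. Inst. Henri Poincar\'e D \textbf{5} (2018), 103--125.

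\bibitem{NT} J.-C. Novelli and J.-Y. Thibon, \emph{Noncommutative symmetric functions and Lagrange inversion}, Adv. in Appl. Math. \textbf{40} (2008), 8--35; arXiv:math/0512570.

\end{thebibliography}

\end{document}
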